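\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Reduction of pure spinors without constant rank.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the pure spinor line bundle of a reduced Dirac structure, together with the twisted differential of its sections, assuming only that the reduced structure is smooth. This removes the constant rank and compactness hypotheses from a theorem of Drummond. It also gives necessary and sufficient conditions for a reduced structure to be generalized Calabi-Yau.
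\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction.}

The reduction procedure of Bursztyn, Cavalcanti and Gualtieri \cite{BCG} starts from a Lie group $G$ acting on an exact Courant algebroid $E\to M$, and an invariant submanifold $j:N\to M$ with quotient $q:N\to M_{red}$. These data determine an isotropic subbundle $K\subset E|_N$, along which an invariant Dirac structure $L$ is reduced, fibre by fibre, to $L_{red}$. T.~Drummond \cite[Theorem 3.15]{D} described the pure spinor line bundle $U(L_{red})$ when $G$ is compact and connected and $C=L|_N\cap K$ has constant rank. It is generated by
\begin{equation}\label{old}
\varphi_{red}=q_*\big(e^B\wedge j^*(\mathfrak d\cdot\varphi)\big),
\end{equation}
where $\varphi$ generates $U(L)$, $B$ is a 2-form on $N$, and $\mathfrak d$ generates the determinant of an auxiliary isotropic bundle dual to $C$. He left open how the differential interacts with $\varphi\mapsto\mathfrak d\cdot\varphi$, and identified this as the main obstacle to a general reduction theorem for generalized Calabi-Yau structures. He treated two cases: $C=0$, and $C$ isomorphic under the anchor to the complexified tangent bundle of the orbits. The second contains the theorem of Y.~Nitta \cite{N}.

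Here we remove the hypotheses of \eqref{old} and compute its differential. We assume only that $L_{red}$ is a smooth subbundle, which is necessary for $U(L_{red})$ to be a smooth line bundle. The dimension of $C_x$ may then jump, and it can do so along an arbitrary closed set (Example \ref{ex_closed}). We prove that the lines $\det C_x^*$ nevertheless form a smooth line bundle $\Pf$, with charts given by Pfaffians, and that there is a canonical isomorphism
\begin{equation}\label{new}
U(L_{red})\cong\big(U(L)|_N\otimes\Pf\otimes\det\g\big)\big/G
\end{equation}
for any Lie group acting freely and properly on $N$. A version of \eqref{new} holds with no group at all. The Pfaffian is unavoidable: near a jump there may be no smooth $\mathfrak d$ of the required degree for which \eqref{old} is a generator (Example \ref{ex_fail}). Moreover, \eqref{new} is compatible with the twisted differentials. If $d_H\varphi=\epsilon\cdot\varphi$, then $d_{H_{red}}\varphi_{red}=\epsilon_{red}\cdot\varphi_{red}$, where
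\begin{equation}\label{newd}
\langle\epsilon_{red},a_{red}\rangle=\langle\epsilon,a\rangle-\operatorname{tr}\big(\Cour{a,\cdot}|_C\big)
\end{equation}
for invariant sections $a$ of $L\cap K^\perp$. The trace is taken in a frame of $C$ dual to $\mathfrak d$. Formula \eqref{newd} holds on the dense open set where the rank of $C$ is locally constant, and determines the differential elsewhere by continuity. These statements make up Theorem \ref{main}.

They give a necessary and sufficient condition for $L_{red}$ to be generalized Calabi-Yau (Theorem \ref{criterion}), which we make explicit in two situations. For complete intersections the obstruction comes from a character of $G$ (Theorem \ref{character}). For compact quotients by a torus, when the closed spinor does not restrict to zero on $N$, the condition is that the anchor identify all the $C_x$ with one fixed subspace of $\g_\C$ (Theorem \ref{compact}). The two cases of \cite{D} correspond to the subspaces $0$ and $\g_\C$. We do not treat singular quotients or non-exact Courant algebroids.

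Let us indicate the closest work. De Fraja, Marotta and Szabo \cite{DMS} place the reduction of \cite{D} in a theory of spinor relations, and compare Dirac generating operators across T-duality relations, also for non-compact fibres. Their Dirac relations are regular by definition. Where $C$ has constant rank, \eqref{newd} is a spinor counterpart of the comparisons of modular classes by Caseiro and Fernandes \cite{CF} and by Caseiro \cite{Cas}; the modular class of a Dirac map in \cite{Cas} is defined under a constant rank condition. Brambila, Frejlich and Mart\'inez Torres \cite{BFM} show how irregular a smooth pull-back can be without such a condition. The Pfaffian line of two Lagrangian subspaces is classical \cite{PS,Bo}, as is the parity of their intersection \cite{Mu}. What we observe is that smoothness of $L_{red}$ presents $L|_N\cap K$ as such an intersection.

Section 1 fixes conventions, and Section 2 sets up the reduction. Section 3 contains the main theorem and examples in which the rank jumps. Section 4 is devoted to generalized Calabi-Yau structures.

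\paragraph{NOTATION.}
Dirac structures may be real or complex. In the complex case all bundles are complexified without change of notation. The determinant of the zero space is the ground field.

\section{Preliminaries.}

\subsection{Courant algebroids and symmetries.}
We fix an isotropic splitting, so that $E=\T M=TM\oplus T^*M$ with anchor $p$, pairing $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and bracket
\[
\Cour{X+\xi,Y+\eta}=[X,Y]+\Lie_X\eta-i_Y(d\xi-i_XH),
\]
where $H$ is a closed 3-form. Recall that $\Cour{df,\cdot}=0$ and
\begin{equation}\label{axioms}
\Cour{a,b}+\Cour{b,a}=d\langle a,b\rangle,\qquad
p(a)\langle b,e\rangle=\langle\Cour{a,b},e\rangle+\langle b,\Cour{a,e}\rangle .
\end{equation}
A \emph{Dirac structure} is a Lagrangian subbundle whose sections are closed under the bracket. For a 2-form $b$, put $\tau_b(X+\xi)=X+\xi+i_Xb$. The automorphisms of $E$ are the maps $g_*\circ\tau_b$, where $g$ is a diffeomorphism and $H-g^*H=db$ \cite{BCG}.

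An \emph{isotropic lifted action} of a Lie group $G$ consists of an action by automorphisms $\A_g=g_*\circ\tau_{b_g}$ and an equivariant linear map $\chi:\g\to\Gamma(E)$ such that
\[
p(\chi(u))=u_M,\qquad \langle\chi(u),\chi(u)\rangle=0,\qquad
\Cour{\chi(u),\cdot}=\tfrac{d}{dt}\big|_{t=0}\A_{\exp(-tu)} .
\]
We do not assume that $G$ is compact or connected.

\subsection{Pure spinors.}
The bundle $E$ acts on $S=\wedge^\bullet T^*M$ by $(X+\xi)\cdot\alpha=i_X\alpha+\xi\wedge\alpha$, so that $vw+wv=\langle v,w\rangle$. The spinors annihilated by a Lagrangian subspace $L$ form a line $U(L)$ of definite parity, and the annihilator of this line is $L$.

We shall use the following description \cite{Ch,G}. Let $P,T$ be complementary Lagrangian subspaces and identify $T=P^*$. Acting on a generator of $U(P)$ identifies $S$ with $\wedge^\bullet T$. Then $T$ acts by exterior multiplication and $P$ by contraction. Let $\Delta\subset P$ be the projection of $L$ along $T$. There is a unique $\omega\in\wedge^2\Delta^*$ such that
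\begin{equation}\label{graph}
L=\{y+t \mid y\in\Delta,\ t\in T,\ t|_\Delta=-i_y\omega\}.
\end{equation}
One has $L\cap P=\ker\omega$ and $L\cap T=\Ann\Delta$. The line $U(L)$ is spanned by
\begin{equation}\label{chev}
e^{\tilde\omega}\wedge\nu,
\end{equation}
where $\tilde\omega\in\wedge^2T$ extends $\omega$ and $\nu$ generates $\det(L\cap T)$.

Put $d_H=d-H\wedge$. For $a=X+\xi\in\Gamma(E)$, the operator
\[
\Lie_a=d_H\,a+a\,d_H=\Lie_X+(d\xi-i_XH)\wedge
\]
satisfies $[\Lie_a,v]=\Cour{a,v}$ for $v\in\Gamma(E)$. If $L$ is a Dirac structure, $a\in\Gamma(L)$ and $\varphi\in\Gamma(U(L))$, then $\Lie_a\varphi=a\cdot d_H\varphi$ is again a section of $U(L)$. A lifted action induces the action $\Sigma_g=(g^{-1})^*e^{-b_g}$ on $S$. It is generated by the operators $\Lie_{\chi(u)}$, and $\Sigma_g(v\cdot\alpha)=\A_gv\cdot\Sigma_g\alpha$.

\section{Generalized Reduction.}

\subsection{Reduction data.}
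It is convenient to separate the reduction from the group, in the spirit of \cite{Z}.

\begin{dfn}
A \emph{reduction datum} consists of a submanifold $j:N\to M$, a surjective submersion $q:N\to M_{red}$, a 2-form $B$ on $N$ and a closed 3-form $H_{red}$ on $M_{red}$ such that $q^*H_{red}=j^*H+dB$.
\end{dfn}

Let $F=\ker dq$, and define an isotropic subbundle of $E|_N$ by
\[
K=\{X+\xi\mid X\in F,\ j^*\xi=i_XB\}.
\]
Its orthogonal $K^\perp$ consists of the $X+\xi$ with $X\in TN$ and $j^*\xi-i_XB=q^*\eta$ for some covector $\eta$ on $M_{red}$. Setting $\pi(X+\xi)=dq(X)+\eta$, we get a map $\pi:K^\perp\to q^*\T M_{red}$. It is onto, preserves the pairing and has kernel $K$. For a Dirac structure $L$ and $x\in N$, put
\[
C_x=L_x\cap K_x,\qquad c(x)=\dim C_x,\qquad A_x=L_x\cap K_x^\perp .
\]
Each $\pi(A_x)$ is Lagrangian. Since $c$ is upper semicontinuous, the open set $N_{reg}$ on which it is locally constant is dense. Over $N_{reg}$, both $C$ and $A$ are smooth bundles.

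\begin{dfn}
We call $L$ \emph{reducible} if there is a smooth subbundle $L_{red}\subset\T M_{red}$ with $L_{red}|_{q(x)}=\pi(A_x)$ for all $x\in N$.
\end{dfn}

The next lemma shows that this includes the setting of \cite{BCG,D}. For compact $G$, the 2-form in it is that of Lin and Tolman (see \cite[\S2.1]{D}).

\begin{lem}\label{group}
Let $(\A,\chi)$ be an isotropic lifted action, and let $N$ be an invariant submanifold on which $G$ acts freely and properly. There is a reduction datum with $M_{red}=N/G$ such that
\[
K=\chi(\g)|_N+\Ann TN,\qquad \pi\circ\A_g=\pi,\qquad e^Bj^*\Sigma_g=(g^{-1})^*e^Bj^* .
\]
\end{lem}

\begin{proof}
Write $\chi(u)=u_M+\xi(u)$. The group acts on $\T N$, with the $j^*H$-twisted bracket, by $g_*\circ\tau_{j^*b_g}$. The generators of this action are $u_N+j^*\xi(u)$.

At $x\in N$, consider the 2-forms $B_x$ whose graph contains the generators, that is, $i_{u_N}B_x=j^*\xi(u)$ for all $u$. By freeness and isotropy they form a non-empty affine space. Acting on graphs makes these spaces into an equivariant affine bundle. It descends to $N/G$, so it has an invariant section $B$. Invariance means $g^*B=B+j^*b_g$, and therefore $j^*H+dB$ is invariant. Moreover,
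\[
\Cour{X+i_XB,Y+i_YB}=[X,Y]+i_{[X,Y]}B+i_Yi_X(j^*H+dB).
\]
For $X=u_N$ the left side lies in the graph of $B$, because the graph is invariant. Hence $j^*H+dB$ is basic, which defines $H_{red}$. The three identities follow from $i_{u_N}B=j^*\xi(u)$ and $g^*B=B+j^*b_g$.
\end{proof}

We speak of the \emph{equivariant case} when the datum is as in Lemma \ref{group} and $L$ is invariant. Then $\det F=N\times\det\g$, and $\pi(A_x)$ depends only on $q(x)$. Reducibility just means that this family is smooth. It is automatic when $c$ is constant.

\subsection{Reduction of forms.}
We identify $q^*\wedge^\bullet T^*M_{red}$ with the bundle of horizontal forms on $N$. For $\delta=Y_1\wedge\dots\wedge Y_r\in\det F_x$ and $\alpha\in S_x$, define the horizontal form
\[
R_\delta(\alpha)=(e^B\wedge j^*\alpha)(\,\cdot\,,\dots,\,\cdot\,,Y_1,\dots,Y_r).
\]
For $\delta\neq0$, the map $R_\delta:S_x\to\wedge^\bullet T^*_{q(x)}M_{red}$ is onto. It replaces the fibre integration in \eqref{old}.

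A local section $a$ of $E$ is \emph{projectable} if $a|_N$ lies in $K^\perp$ and $\pi(a|_N)=a_{red}\circ q$ for a local section $a_{red}=Y+\eta$ of $\T M_{red}$. Then $X=p(a)|_N$ is tangent to $N$ and preserves $F$. The operator
\[
\Lie^N_a=\Lie_X+q^*(d\eta-i_YH_{red})\wedge
\]
preserves horizontal forms and satisfies $\Lie_a^N q^*=q^*\Lie_{a_{red}}$.

\begin{lem}\label{R}
Let $a$ be projectable.
\begin{itemize}
\item[(i)] $R_\delta(v\cdot\alpha)=\pi(v)\cdot R_\delta(\alpha)$ for $v\in K^\perp$. In particular $R_\delta(K\cdot S)=0$.
\item[(ii)] $\Lie^N_aR_\delta(\alpha)=R_\delta(\Lie_a\alpha)+R_{\Lie_X\delta}(\alpha)$ for local sections $\alpha$ and $\delta$.
\item[(iii)] If $k\in\Gamma(E)$ lies in $K$ along $N$, then so does $\Cour{a,k}$.
\end{itemize}
\end{lem}

\begin{proof}
The map $e^Bj^*$ intertwines $d_H$ with $d_{q^*H_{red}}$. It also intertwines $Z+\xi\in K^\perp$ with $Z+j^*\xi-i_ZB$, whose covector part is horizontal. Consequently it intertwines $\Lie_a$ with $\Lie_a^N$. Inserting $\delta$ in the last slots commutes with contractions and with left multiplication by horizontal forms, and it obeys the Leibniz rule for $\Lie_X$. This gives (i) and (ii).

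For (iii), let $w=\Cour{a,k}$. Since $w\cdot\alpha=\Lie_a(k\cdot\alpha)-k\cdot\Lie_a\alpha$, parts (i) and (ii) give $R_\delta(w\cdot\alpha)=0$ for all $\alpha$. If $w_x\notin K_x$, choose $z\in K_x^\perp$ with $\langle w,z\rangle=1$. Then
\[
R_\delta(\alpha)=R_\delta(wz\cdot\alpha)+\pi(z)\cdot R_\delta(w\cdot\alpha)=0
\]
for all $\alpha\in S_x$, contradicting surjectivity.
\end{proof}

\section{Reduction via pure spinors.}

\subsection{Linear algebra.}
Fix $x\in N$ and write $c=c(x)$. In this subsection $L$ need not be reducible. For $v_1,\dots,v_c\in E_x$, put
\[
\mu(v_1,\dots,v_c)=\langle v_1,\cdot\rangle|_{C_x}\wedge\dots\wedge\langle v_c,\cdot\rangle|_{C_x}\in\det C_x^* ,
\]
the empty product being $1$.

\begin{prop}\label{linear}
Let $\varphi\in U(L)_x$. Then $R_\delta(v_1\cdots v_m\cdot\varphi)=0$ for $m<c$ and all $v_i\in E_x$. The formula
\begin{equation}\label{sigma}
\sigma_x\big(\varphi\otimes\mu(v_1,\dots,v_c)\otimes\delta\big)=R_\delta(v_1\cdots v_c\cdot\varphi)
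\end{equation}
defines an isomorphism $\sigma_x:U(L)_x\otimes\det C_x^*\otimes\det F_x\to U(\pi(A_x))$.
\end{prop}

The non-vanishing of $\sigma_x$ will come from a formula that we also need in families. Let $P\supset K_x$ be a Lagrangian subspace with $L_x\cap P=C_x$. Equivalently, $P=\pi^{-1}(P_{red})$ for a Lagrangian complement $P_{red}$ of $\pi(A_x)$. Let $T$ be a Lagrangian complement of $P$, and let $(\Delta,\omega)$ describe $L_x$ as in \eqref{graph}. Then $\ker\omega=C_x$. If $\omega$ has rank $2m$, then $\omega^m$ spans the determinant of $\Ann C_x\subset\Delta^*$. Hence
\begin{equation}\label{pf}
\pf:\det C_x^*\longrightarrow\det\Delta^*,\qquad \pf(\mu)=\tilde\mu\wedge\frac{\omega^m}{m!},
\end{equation}
is an isomorphism, independent of the extension $\tilde\mu\in\wedge^c\Delta^*$ of $\mu$. When $c=0$, $\pf(1)$ is the Pfaffian of $\omega$.

\begin{proof}[Proof of Proposition \ref{linear}]
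Choose a basis $k_1,\dots,k_c$ of $C_x$ and vectors $w_i$ with $\langle w_i,k_l\rangle=\delta_{il}$. As $k_l\cdot\varphi=0$, we have $\varphi=k_c\cdots k_1\cdot\varphi'$ with $\varphi'=w_1\cdots w_c\cdot\varphi$. In the product $v_1\cdots v_mk_c\cdots k_1$, move the $k_l$ to the left one at a time. Each of them either contracts with some $v_i$, or reaches the left end and produces a term killed by $R_\delta$. Nothing survives if $m<c$. If $m=c$, we obtain
\[
R_\delta(v_1\cdots v_c\cdot\varphi)=\det\big(\langle v_i,k_l\rangle\big)\,R_\delta(\varphi').
\]
So $\sigma_x$ is well defined and linear. For $a\in A_x$, Lemma \ref{R}(i) and $a\cdot\varphi=0$ give
\[
\pi(a)\cdot R_\delta(v_1\cdots v_c\cdot\varphi)=\sum_i(-1)^{i-1}\langle a,v_i\rangle\,R_\delta(v_1\cdots\widehat{v_i}\cdots v_c\cdot\varphi)=0 .
\]
Thus $\sigma_x$ takes values in $U(\pi(A_x))$.

Now choose $P,T$ as above, and identify $S_x=\wedge^\bullet T$. Let $\ell:S_x\to\det T$ be the top degree component. Its kernel is the hyperplane $P\cdot S_x$. Likewise, let $\ell_{red}$ be a non-zero functional on $\wedge^\bullet T^*_{q(x)}M_{red}$ vanishing on the image of Clifford multiplication by $P_{red}$. For $\delta\ne0$, the functional $\ell_{red}\circ R_\delta$ is non-zero and vanishes on $P\cdot S_x$. Hence it equals $f\circ\ell$ for some non-zero $f\in(\det T)^*$.

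Take $\varphi$ as in \eqref{chev}. Since $C_x\subset P$, we may take the $v_i$ in $T$, where they act by exterior multiplication. Therefore
\begin{equation}\label{key}
\ell_{red}\big(\sigma_x(\varphi\otimes\mu\otimes\delta)\big)=f\big(\pf(\mu)\wedge\nu\big),
\end{equation}
where we use $\det\Delta^*\otimes\det\Ann\Delta=\det T$. The right side is non-zero for $\mu\neq0$.
\end{proof}

\subsection{Pfaffian charts.}

\begin{dfn}
A \emph{Pfaffian chart} over an open set $V\subset N$ is a pair of complementary smooth Lagrangian subbundles $P,T\subset E|_V$ such that $K\subset P$, $L_x\cap P_x=C_x$ for all $x\in V$, and $L\cap T$ has constant rank.
\end{dfn}

In a chart, $\Delta$ is a smooth bundle and $\omega$ is a smooth family of skew forms with kernels $C_x$. A family $\mu_x\in\det C_x^*$ is called \emph{smooth in the chart} if $x\mapsto\pf(\mu_x)$ is a smooth section of $\det\Delta^*$. Note that the exponent $m$ in \eqref{pf} varies with $x$.

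\begin{lem}\label{charts}
If $L$ is reducible, every point $x_0\in N$ lies in a Pfaffian chart. In particular, $c$ is locally constant modulo $2$.
\end{lem}

\begin{proof}
Choose a smooth Lagrangian subbundle $P_{red}$ complementary to $L_{red}$ at $q(x_0)$. It remains complementary nearby, because $L_{red}$ is smooth. So $P=\pi^{-1}(P_{red})$ satisfies $L\cap P=C$ near $x_0$.

Let $W\subset L|_N$ be a local subbundle with $W_{x_0}\oplus C_{x_0}=L_{x_0}$. It is isotropic, and $W\cap P=0$ near $x_0$. If $T_0$ is any Lagrangian complement of $P$, then $W$ is the graph of a map from a subbundle of $T_0$ to $P=T_0^*$, skew on that subbundle. Extend this map to a skew form on $T_0$. The graph of the extension is a Lagrangian complement $T\supset W$ of $P$. We have $L\cap T\supset W$, with equality at $x_0$, and hence with equality nearby by semicontinuity.

The last assertion holds because $\omega$ has even rank.
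\end{proof}

\subsection{Main Theorem.}
We first define the operators that will correspond to $d_{H_{red}}$. Over $N_{reg}$, let $a$ be a local section of $A$, extended to a local section of $L$, and suppose that it is projectable. Every local section of $L_{red}$ is locally of the form $a_{red}$, since $\pi:A\to q^*L_{red}$ is a surjective bundle map over $N_{reg}$.

By Lemma \ref{R}(iii) and the integrability of $L$, the operator $\Cour{a,\cdot}$ preserves the sections of $C$. The Leibniz rule shows that this action does not depend on the extensions off $N$, because $L$ is isotropic and the anchors involved are tangent to $N$. Denote by $\Lie_a$ the induced action on $\det C^*$, put $X=p(a)|_N$, and define
\begin{equation}\label{nabla}
\nabla_a(\varphi\otimes\mu\otimes\delta)=(a\cdot d_H\varphi)\otimes\mu\otimes\delta+\varphi\otimes\Lie_a\mu\otimes\delta+\varphi\otimes\mu\otimes\Lie_X\delta .
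\end{equation}
Here $\varphi$ is extended to a local section of $U(L)$. The first term equals $\Lie_a\varphi\otimes\mu\otimes\delta$, so it depends only on $\varphi|_N$.

\begin{thm}\label{main}
Fix a reduction datum, and let $L$ be a reducible real or complex Dirac structure.
\begin{itemize}
\item[(a)] All Pfaffian charts are smoothly compatible. They make the lines $\det C_x^*$ into a smooth line bundle $\Pf\to N$, which is the usual $\det C^*$ over $N_{reg}$.
\item[(b)] The maps \eqref{sigma} form an isomorphism of smooth line bundles
\[
\sigma:\ \U:=U(L)|_N\otimes\Pf\otimes\det F\longrightarrow q^*U(L_{red}).
\]
\item[(c)] $L_{red}$ is a Dirac structure. If $s$ is a section of $\U$ and $\sigma(s)=q^*\psi$, then
\begin{equation}\label{diff}
q^*\big(a_{red}\cdot d_{H_{red}}\psi\big)=\sigma(\nabla_as)
\end{equation}
for every projectable local section $a$ of $A$ over $N_{reg}$. These identities determine $d_{H_{red}}\psi$. In particular, $d_{H_{red}}\psi=0$ if and only if all the $\nabla_as$ vanish.
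\item[(d)] In the equivariant case, $\sigma$ is equivariant and induces the isomorphism \eqref{new}. In (c) it is then enough to use invariant sections $a$.
\end{itemize}
\end{thm}

\begin{proof}
(a) and (b). In a Pfaffian chart, all the objects in \eqref{key} other than $\mu$ can locally be chosen smoothly. Indeed, $\Delta$, $\omega$, $L\cap T$ and $P_{red}=\pi(P)$ are smooth. So we can choose smooth nowhere-zero $\nu$, $\delta$, $\ell$ and $\ell_{red}$, and a smooth $\tilde\omega$. Then \eqref{chev} is a smooth frame $\varphi$ of $U(L)|_N$, and $f$ is smooth and nowhere zero.

By \eqref{key}, $\ell_{red}$ does not vanish on any fibre of $q^*U(L_{red})$. Since this is a smooth line bundle, $\ell_{red}$ is a smooth trivialization of it. Hence \eqref{key} shows that, for an arbitrary family $\mu_x$,
\[
\pf(\mu)\text{ is smooth}\iff\sigma(\varphi\otimes\mu\otimes\delta)\text{ is smooth}.
\]
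The condition on the right is unchanged if $\varphi$ and $\delta$ are replaced by other smooth frames, so it does not depend on the chart. With Lemma \ref{charts}, this proves compatibility and (b). Over $N_{reg}$ the integer $m$ is locally constant, so $\pf$ is smooth for the usual structure on $\det C^*$.

(c). Near a point of $N_{reg}$, write $s=\varphi\otimes\mu\otimes\delta$ with $\mu=\mu(v_1,\dots,v_c)$ for smooth sections $v_i$ of $E$. Lemma \ref{R}(ii) and $[\Lie_a,v]=\Cour{a,v}$ give
\begin{align*}
\Lie_a^N\sigma(s)={}&R_\delta(v_1\cdots v_c\cdot\Lie_a\varphi)+\sum_iR_\delta(v_1\cdots\Cour{a,v_i}\cdots v_c\cdot\varphi)\\
&+R_{\Lie_X\delta}(v_1\cdots v_c\cdot\varphi).
\end{align*}
For a section $k$ of $C$, \eqref{axioms} gives $\langle\Cour{a,v_i},k\rangle=X\langle v_i,k\rangle-\langle v_i,\Cour{a,k}\rangle$. Therefore
\[
\sum_i\mu(v_1,\dots,\Cour{a,v_i},\dots,v_c)=\Lie_a\mu .
\]
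By \eqref{sigma}, we conclude that $\Lie_a^N\sigma(s)=\sigma(\nabla_as)$. If $\sigma(s)=q^*\psi$, the left side is $q^*\Lie_{a_{red}}\psi$. Since $a_{red}\cdot\psi=0$, this is \eqref{diff}.

In particular, over the dense open set $q(N_{reg})$ the operator $\Lie_e$ preserves the sections of $U(L_{red})$, for every $e\in\Gamma(L_{red})$. Hence $\Cour{e,e'}\cdot\psi=[\Lie_e,e']\psi=0$ for $e,e'\in\Gamma(L_{red})$ and $\psi\in\Gamma(U(L_{red}))$. By continuity this holds everywhere, so $L_{red}$ is integrable.

A form annihilated by $L_{red}$ lies in $U(L_{red})$, so it vanishes if it has the parity of $d_{H_{red}}\psi$. Thus \eqref{diff} determines $d_{H_{red}}\psi$ over $q(N_{reg})$, and then everywhere by continuity.

(d). By Lemma \ref{group}, $R_{g_*\delta}(\Sigma_g\alpha)=R_\delta(\alpha)$ as forms at $q(x)$. Since $\Sigma_g(v\cdot\alpha)=\A_gv\cdot\Sigma_g\alpha$, the map $\sigma$ is equivariant. Over $N_{reg}$, invariant local sections of $A$ are projectable, and they span $A$ because the action is free and proper.
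\end{proof}

\begin{rem}\label{explicit}
Parts (a) and (b) give a formula for a generator. In a chart, fix a frame $e$ of $\det\Delta^*$. At each $x$, choose any $v_1,\dots,v_{c(x)}\in E_x$ with $\pf(\mu(v_1,\dots,v_{c(x)}))=e_x$, using the scalar $e_x/\pf(1)$ in place of their product if $c(x)=0$. Then $R_\delta(v_1\cdots v_{c(x)}\cdot\varphi)$ is smooth and nowhere zero, even though the number of factors jumps.

If $G$ is compact and connected, $c$ is constant, and $\varphi$ and $\mathfrak d=v_1\cdots v_c$ are invariant, then $R_\delta(\mathfrak d\cdot\varphi)$ is the pull-back of \eqref{old} up to a constant. For invariant $a$ and constant $\delta\in\det\g$, the last term of \eqref{nabla} vanishes and \eqref{diff} becomes \eqref{newd}.
\end{rem}

\begin{rem}
The theorem also applies when $j$ is an arbitrary smooth map, as in T-duality correspondences. One replaces $M$ by $N\times M$, $H$ by its pull-back, $L$ by $TN\times L$, and $j$ by its graph.
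\end{rem}

\subsection{Examples.}
In these examples $q$ is the identity and $H=B=0$, so $K=\Ann TN$. We omit the symbol $\wedge$ between coordinate 1-forms.

\begin{exam}\label{ex_fail}
On $\R^5$ or $\C^5$, consider the closed, nowhere-zero form
\[
\varphi=dt\wedge\big(t^4+t^3dx_1dx_2+t^2(dx_1dy_1+dx_2dy_2)+dx_1dy_1dx_2dy_2\big).
\]
For $t\neq0$ it equals $t^4dt\wedge\exp\big(t^{-1}dx_1dx_2+t^{-2}(dx_1dy_1+dx_2dy_2)\big)$, and at $t=0$ it is decomposable. So it is pure and defines a Dirac structure.

Let $N=\{y_1=y_2=0\}$. Then $j^*\varphi=t^3\psi$, where $\psi=dt\wedge(t+dx_1dx_2)$. We have $c=0$ for $t\ne0$ and $c=2$ for $t=0$. In both cases $U(\pi(A_x))$ is spanned by $\psi$, so $L$ is reducible. The section $t^{-3}$ of $\det C^*$ over $\{t\neq0\}$ extends to a frame of $\Pf$.

No smooth perturbation of degree at most $2$ yields a generator near $t=0$. Indeed, $\varphi$ is a 5-form modulo $t^2$. So if $\mathfrak d$ is a smooth combination of products of at most two sections of $E$, the 1-form part of $j^*(\mathfrak d\cdot\varphi)$ is $O(|t|^2)$. But a generator $f\psi$ has 1-form part $ft\,dt$, with $f$ nowhere zero.
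\end{exam}

\begin{exam}\label{ex_closed}
This is a generalized Calabi-Yau analogue of the jumping phenomenon of \cite{BFM}. On $\C^4$, take the closed pure spinor
\[
\varphi=dx\wedge\big(d(yw)+dy\,dz\,dw\big),
\]
which equals $dx\wedge d(yw)\wedge e^{dy\,dz/y}$ for $y\ne0$. Let $Z\subset\C$ be any closed set, and let $h\ge0$ be a smooth function with zero set $Z$. Then $dh=0$ on $Z$. Put $N=\{y=h(x),\ z=w=0\}$.

Off $Z$, the space $C$ is spanned by $dw$, and $j^*(i_{\partial_w}\varphi)=-h\,dx$. On $Z$, it is spanned by $dy,dz,dw$, and $\sigma$ again takes values in $\C\,dx$. Hence $L_{red}$ is the standard complex structure on $\C$, while $c$ equals $3$ on $Z$ and $1$ elsewhere. The perturbed spinor $-h\,dx$ is not closed where $dh\neq0$, although $\varphi$ is closed. This is the trace term in \eqref{newd}.
\end{exam}

\begin{exam}\label{ex_curve}
Let $Y$ be a compact Riemann surface with a holomorphic 1-form $\alpha\not\equiv0$. On $M=T^*Y\times\C$, with its holomorphic volume form $\Omega$, the form $\varphi=\alpha+\Omega$ is closed and pure: locally it is $dx\wedge(f(x)+dy\,dz)$. Let $N=Y$ be the zero section. Then $j^*\varphi=\alpha$, and $c$ equals $2$ at the zeros of $\alpha$ and $0$ elsewhere. The reduction is the complex structure of $Y$. By Theorem \ref{main}, $\Pf$ is the canonical bundle of $Y$. So $\Pf$ can be topologically non-trivial although $C=0$ outside a finite set.
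\end{exam}

\section{Applications.}

\subsection{Generalized Calabi-Yau reduction.}
A complex Dirac structure $L$ is \emph{generalized complex} if $L\cap\overline L=0$. It is \emph{generalized Calabi-Yau} if, in addition, $U(L)$ has a nowhere-zero $d_H$-closed section \cite{H}.

Throughout this section we are in the equivariant case, $L$ is a reducible complex Dirac structure, and $L_{red}$ is generalized complex. When $L$ is the $+i$-eigenbundle of a generalized complex structure $\J$, the last condition reads $\J K\cap K^\perp\subset K$ \cite[Lemma 5.1]{BCG}. Theorem \ref{main}(b)--(d) immediately gives the general criterion.

\begin{thm}\label{criterion}
$L_{red}$ is generalized Calabi-Yau if and only if $U(L)|_N\otimes\Pf\otimes\det\g$ has a smooth invariant nowhere-zero section $s$ such that $\nabla_as=0$ for all invariant local sections $a$ of $A$ over $N_{reg}$.
\end{thm}

If $U(L)$ has an invariant closed generator, the condition concerns $\Pf\otimes\det\g$ alone. It cannot be omitted, since every generalized complex manifold is a reduction of a generalized Calabi-Yau one \cite[\S2.1]{CG}. Nor is it detected by the Chern class formula of \cite[Proposition 4.6]{D}. For a complex submanifold, \eqref{new} is the adjunction formula. Apply it to a Hopf surface $S^1\times S^3$, embedded as the zero section of its canonical bundle. The ambient space is Calabi-Yau and all first Chern classes vanish, but the surface has no non-zero holomorphic 2-form.

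When $C$ is framed by generators of the action and differentials of functions, the criterion becomes explicit.

\begin{thm}\label{character}
Let $\varphi$ be a nowhere-zero $d_H$-closed section of $U(L)$ with $\Sigma_g\varphi=\kappa(g)\varphi$, for a character $\kappa$ of $G$. Let $\mathfrak c\subset\Gamma(L)$ be an invariant subspace whose elements have the form $\chi(u)+dh$, with $u\in\g_\C$ and $h\in C^\infty(M,\C)$. Suppose that evaluation maps $\mathfrak c$ isomorphically onto $C_x$ for every $x\in N$, and put
\[
\lambda(g)=\kappa(g)\,\det(\Ad_g)\,\det(\A_g|_{\mathfrak c})^{-1}.
\]
Then $L_{red}$ is generalized Calabi-Yau if and only if there is a smooth $f:N\to\C^*$, annihilated by $p(A)$, with $f(gx)=\lambda(g)f(x)$. In particular, this holds if $\lambda=1$.
\end{thm}

\begin{proof}
Let $s_0=\varphi\otimes\mu\otimes\delta$, where $\mu\in\det\mathfrak c^*$ and $\delta\in\det\g$ are non-zero constants. Then $g\cdot s_0=\lambda(g)s_0$. Let $a$ be a local section of $L$ whose restriction to $N$ is an invariant section of $A$. For $k=\chi(u)+dh\in\mathfrak c$ we have $\langle a,k\rangle=0$, so along $N$
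\[
\Cour{a,k}=-\Cour{k,a}=-\Cour{\chi(u),a}=0 .
\]
All three terms of \eqref{nabla} therefore vanish on $s_0$, and $\nabla_a(fs_0)=p(a)(f)\,s_0$. Finally, $fs_0$ is invariant exactly when $f(gx)=\lambda(g)f(x)$. Now apply Theorem \ref{criterion}.
\end{proof}

\begin{exam}
Let $G$ be connected, and let $\J$ be an invariant generalized Calabi-Yau structure with closed spinor $\varphi$. Suppose that $\J\chi(u)=d\Phi^u$ for an equivariant map $\Phi:M\to\g^*$, and that $N=\Phi^{-1}(0)$ is a regular level. The sections $k_u=\chi(u)-i\,d\Phi^u$ span a space $\mathfrak c\cong\g_\C$ as in the theorem. Since $\Lie_{\chi(u)}\varphi=k_u\cdot d_H\varphi=0$, we have $\kappa=1$, and hence $\lambda=1$. This is Nitta's theorem \cite{N}, for any connected Lie group and any twist.

For a different case, let $\C^*$ act by scalars on $\C^{n+1}\setminus\{0\}$, and let $N=\{h=0\}$ for a non-singular homogeneous polynomial $h$ of degree $l$. Take $\mathfrak c$ to be spanned by $\sum\bar z_i\partial_{\bar z_i}$ and $dh$. Then $\lambda(t)=t^{\,l-n-1}$, which is the familiar Calabi-Yau condition for projective hypersurfaces.
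\end{exam}

\subsection{Compact quotients.}
The anchor of an element of $C_x$ is tangent to the orbit, so it defines a map $\iota_x:C_x\to\g_\C$ with kernel $L_x\cap\Ann T_xN$. Let $\varphi$ be an invariant nowhere-zero $d_H$-closed section of $U(L)$. Proposition \ref{linear}, applied with $q$ the identity, shows that $\iota_x$ is injective if and only if $(j^*\varphi)_x\ne0$. Assume that $j^*\varphi\not\equiv0$, and put
\[
c_0=\min\{c(x)\mid (j^*\varphi)_x\neq0\}.
\]

\begin{thm}\label{compact}
Suppose that $M_{red}$ is compact and connected, and that $G$ acts trivially on $\wedge^{c_0}\g^*\otimes\det\g$. Then $L_{red}$ is generalized Calabi-Yau if and only if there is a subspace $\mathfrak h\subset\g_\C$ such that $\iota_x$ is an isomorphism onto $\mathfrak h$ for every $x\in N$. The ``if'' part does not require $M_{red}$ to be compact or connected.
\end{thm}

The hypothesis on $G$ always holds for abelian groups. For compact connected groups it holds when $c_0=0$ or $c_0=\dim G$, and the ``if'' part then gives Theorems 4.8 and 4.10 of \cite{D}. The ``only if'' part supplies converses. For instance, if $G$ is compact and connected and $C_x=0$ at one point, a compact connected quotient is generalized Calabi-Yau only when $C=0$ everywhere (compare Example \ref{ex_curve}). We first need a Liouville property.

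\begin{lem}\label{liouville}
Let $\psi$ be the closed pure spinor of a generalized Calabi-Yau structure on a compact connected manifold. If $f\psi$ is closed for the twisted differential, then $f$ is constant. If it is exact, then $f=0$.
\end{lem}

\begin{proof}
We use two standard properties of the Mukai pairing \cite{H,G}. First, $(\psi,\overline\psi)$ is a non-zero constant times a real volume form. Second, by Stokes' theorem, the pairing of an exact form with a closed one has integral zero. So if $f\psi$ is exact, then $\int|f|^2(\psi,\overline\psi)=0$, and $f=0$.

If $f\psi$ is closed, then $df\wedge\psi=0$, so every $f^n\psi$ is closed. The twisted cohomology is finite dimensional, by ellipticity. Hence $Q(f)\psi$ is exact for some non-zero polynomial $Q$. Then $Q(f)=0$, and $f$ is constant by connectedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
The set $V=\{x\mid(j^*\varphi)_x\ne0,\ c(x)=c_0\}$ is non-empty and invariant. It is open by semicontinuity of $c$, so $V\subset N_{reg}$.

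Fix $0\ne\delta\in\det\g$ and a connection $\theta$ on $N$. For $\xi\in\wedge^{c_0}\g_\C^*$, let $\tilde\xi$ be a section of $\wedge^{c_0}T^*M|_N$ that restricts to the form $\xi(\theta,\dots,\theta)$ on $N$. The horizontal form $R_\delta(\tilde\xi\wedge\varphi)$ is smooth. It vanishes where $j^*\varphi=0$. By Proposition \ref{linear}, it also vanishes where $c>c_0$, and on $V$ it equals
\[
\sigma(\varphi\otimes\iota^*\xi\otimes\delta).
\]
By the hypothesis on $G$ it is invariant, so it descends to a section $\psi_\xi$ of $U(L_{red})$.

We claim that $\psi_\xi$ is closed. Let $a$ be an invariant local section of $A$ over $V$, with anchor $X$. Since $X$ commutes with every $u_N$, we have $\iota\Cour{a,k}=X(\iota k)$ for sections $k$ of $C$. Hence $\Lie_a(\iota^*\xi)=0$. The other two terms of \eqref{nabla} also vanish. By Theorem \ref{main}, $\psi_\xi$ is closed on $q(V)$. It vanishes outside $q(V)$, so it is closed on a dense open set, and therefore everywhere.

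If every $\iota_x$ is an isomorphism onto $\mathfrak h$, then $V=N$. Any $\xi$ that is non-zero on $\det\mathfrak h$ then gives a nowhere-zero closed section $\psi_\xi$.

Conversely, let $\psi$ be a nowhere-zero closed section of $U(L_{red})$. By Lemma \ref{liouville}, $\psi_\xi=\xi(\zeta)\,\psi$ for a fixed $\zeta\in\wedge^{c_0}\g_\C$, and $\zeta\neq0$ because $V\ne\emptyset$. So some $\psi_\xi$ is nowhere zero, which forces $V=N$. For every $x$, a form $\xi$ vanishes on $\det\iota_x(C_x)$ if and only if $\psi_\xi$ vanishes at $q(x)$, that is, if and only if $\xi(\zeta)=0$. Hence $\det\iota_x(C_x)=\C\zeta$, and $\iota_x(C_x)$ does not depend on $x$.
\end{proof}

\begin{rem}
If $M$ is compact and connected, $L$ is generalized Calabi-Yau and $G$ is connected, then the invariance of $\varphi$ is automatic. Indeed, $\Lie_{\chi(u)}\varphi=d_H(\chi(u)\cdot\varphi)$ is an exact section of $U(L)$, so it vanishes by Lemma \ref{liouville}.
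\end{rem}

The condition in Theorem \ref{compact} can fail even when $M$ is compact, $G$ is a torus, $N=M$ and $\J K=K$.

\begin{exam}
We use a threefold of Calabi \cite{Cal} (see also \cite[\S5]{Cat}). Let $Y$ be a hyperelliptic curve of genus $3$, and let $\Theta$ be the pull-back of $\mathcal O(1)$ by the double cover $Y\to\C P^1$. Then $\Theta^2$ is the canonical bundle of $Y$, and $\Theta$ has sections $s_0,s_1$ with no common zero. The real vector space
\[
\g=\{(\alpha s_0+\beta s_1,\ -\bar\beta s_0+\bar\alpha s_1)\mid \alpha,\beta\in\C\}
\]
of holomorphic sections evaluates isomorphically onto each fibre of $\Theta\oplus\Theta$. For a lattice $\Lambda\subset\g$, the quotient $M=(\Theta\oplus\Theta)/\Lambda$ is a compact complex threefold. The torus $G=\g/\Lambda$ acts on it freely and holomorphically. The isomorphism $\det(\Theta\oplus\Theta)\cong T^{*1,0}Y$ gives an invariant holomorphic volume form on $M$.

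Take $N=M$, $H=0$ and $\chi(u)=u_M$. The orbits are complex, so $\J K=K$, and $\iota_x$ is injective with $c=2$ everywhere. Its image is the $(0,1)$-space of the complex structure that $\g$ inherits from the fibre through $x$, and this structure varies over $Y$. Accordingly, the reduction is the complex curve $Y$, which is not Calabi-Yau.
\end{exam}

\end{document}
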